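\documentclass{amsart}
\usepackage{amssymb,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Osh}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{On the Cox rings of cubic elliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the elliptic variety defined by a smooth cubic hypersurface of
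dimension at least three and a line not lying on it. Hausen, Laface, Tironi and
Ugaglia showed that the Cox ring of $X$ is finitely generated exactly when the
Mordell-Weil group is finite, and they found its generators and relations. We
give a short proof of both results, in which the presentation follows from a
dimension count and finite generation is a consequence of the presentation.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Y\subset\pp^{n+1}$ be a smooth complex cubic hypersurface of dimension
$n\geq 3$ and let $L\not\subset Y$ be a line. Three point blow-ups turn the
projection from $L$ into an elliptic fibration $\pi:X\to\pp^{n-1}$, and $X$ is
called a {\em cubic elliptic variety}. A point $p\in Y$ is a {\em star point} if
$T_pY\cap Y$ is a cone with vertex $p$. We give a new proof of the following
result of Hausen, Laface, Tironi and Ugaglia~\cite{HLTU}.

\begin{introthm}
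For a cubic elliptic variety $X$ of dimension at least three, these conditions
are equivalent:
\begin{enumerate}
\item $X$ has a finitely generated Cox ring;
\item $\pi$ has a finite Mordell-Weil group;
\item at most one point of $L\cap Y$ is not a star point.
\end{enumerate}
When they hold, the Cox ring is the complete intersection described in
Theorem~\ref{cox}.
\end{introthm}

Condition (3) summarizes the classification in~\cite{HLTU}. That paper, which
builds on~\cite{CP}, obtains finite generation from the theorem of Hu and Keel,
after determining the nef cones, the moving cones and a flop. The extension to
del Pezzo varieties of degree at most four in~\cite{LTU} also goes through the
cones. The presentation in~\cite{HLTU} needs a second argument, which assumes
finite generation and uses GIT chambers, a computer calculation for $n=3$, and
an induction based on Kawamata-Viehweg vanishing.

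We replace all these steps with one argument. The candidate ring $R$ and the Cox
ring agree after inverting the equation $\Delta$ of the exceptional locus. By a
Taylor expansion, they also agree after inverting a linear form $h$. So it is
enough that $\Delta,h$ be a regular sequence in $R$, and this is a dimension
count which can be done by hand for all $n$.

The normal forms, the generators and the relations below are those
of~\cite{HLTU}. The ideas behind Proposition~\ref{finite} and
Lemma~\ref{vertical} come from the proofs of Lemma~3.5 and Theorem~2.4 there.
The general principle we use is also known. Hausen, Keicher and
Laface~\cite[Section~5]{HKL} describe the Cox ring of a blow-up as a saturated
Rees algebra, and certify generators by dimension computations in place of the
primality tests of~\cite{BHK}. Cox rings appear as intersections of
localizations in~\cite{HLU}, and a non-zero-divisor criterion for the Rees
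algebra of one ideal is in~\cite[Section~1]{LU}. Our contribution is to apply
the principle to the three blow-ups at once, infinitely near points included
(Lemma~\ref{local}), and to reduce it to the count in Lemma~\ref{dimension}. No
saturation has to be computed, and the candidate ring is not tested for
normality or for primality of its variables.

Section~1 proves $(1)\Rightarrow(2)$. Section~2 gives the equations of $Y$ under
condition (3) and proves $(2)\Rightarrow(3)$. Section~3 computes the Cox ring
under condition (3), which gives $(3)\Rightarrow(1)$.

\section{Elliptic fibrations}

Let $X$ be a smooth projective variety whose Picard group is free of finite
rank, and let $\R(X)$ be its Cox ring. Let $\pi:X\to\pp^{n-1}$ be a morphism
whose generic fiber $X_\eta$ is a smooth curve of genus one with a rational point
over $K=\cc(\pp^{n-1})$.

\begin{definition}
The {\em Mordell-Weil group} of $\pi$ is the group
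$X_\eta(K)\cong\Pic^0(X_\eta)$ of rational sections of $\pi$.
\end{definition}

\begin{proposition}\label{finite}
If $\R(X)$ is finitely generated, then $X_\eta(K)$ is finite.
\end{proposition}
\begin{proof}
Fix finitely many nonzero homogeneous generators and let $\Sigma\subset X_\eta$
be the finite set of their zeros. The closure of a point $Q\in X_\eta(K)$ is an
effective divisor of $X$, so its class is the degree of a monomial in the
generators. On $X_\eta$ this monomial cuts out an effective divisor supported in
$\Sigma$ and linearly equivalent to $Q$. As the genus is one, this divisor is
$Q$ itself. Hence $Q\in\Sigma$.
\end{proof}

\section{Generalities on cubic elliptic varieties}

Choose coordinates $t=(t_1,\dots,t_n),u,v$ on $\pp^{n+1}$ with $L=\{t=0\}$. Let
$f$ be an equation of $Y$ and put
\[
 B=\cc[t,u,v]/(f)=\bigoplus_{d\geq0}H^0(Y,\Osh_Y(d)).
\]
We write $\bb=(t_1,\dots,t_n)\subset B$ and denote by $\mm_p\subset B$ the
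homogeneous ideal of a point $p$. Since $n\geq3$, the Lefschetz theorem says that
$\Pic(Y)$ is generated by $\Osh_Y(1)$, see~\cite[Example~3.1.25]{La}. Thus $B$ is
factorial, and every hyperplane section of $Y$ is reduced and irreducible.

\begin{remark}\label{blowup}
Let $p$ be a point of multiplicity $m$ of $L\cap Y$. The local ring of $L\cap Y$
at $p$ is $\cc[y]/(y^m)$, so there are local parameters $x_1,\dots,x_{n-1},y$ of
$Y$ at $p$ in which the base ideal $\bb$ of the projection is $(x,y^m)$. After
blowing up $p$, base points can remain only in the chart $(x/y,y)$, where the
base ideal is $(x/y,y^{m-1})$. Hence $X\to Y$ consists of $m$ blow-ups over $p$,
and the $j$-th exceptional divisor is $\{y=0\}$ in the chart $(x/y^j,y)$.
Distinct monomials in $x,y$ remain distinct in this chart. Therefore the order of
a function $\sum c_{\alpha\gamma}x^\alpha y^\gamma$ along that divisor is
\begin{equation}\label{order}
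 \min\{\,j|\alpha|+\gamma \;:\; c_{\alpha\gamma}\neq0\,\}.
\end{equation}
\end{remark}

The generic plane through $L$ cuts $Y$ in a cubic curve over $K$. This curve is
smooth outside $L$ by generic smoothness. It is smooth at each $p\in L\cap Y$
because the plane does not lie in $T_pY$. So it is the generic fiber $X_\eta$,
the points of $L\cap Y$ are $K$-points of it, and Section~1 applies.

\subsection{Equations}
We denote by $\tau_p$ a linear form defining $T_pY$.

\begin{proposition}\label{forms}
Assume that at most one point of $L\cap Y$ is not a star point. Then, in
suitable coordinates with $L=\{t=0\}$, we have $B=\cc[t,u,v,w]/(G_1,G_2)$ as in
one of the following rows, where $\ell,q,c$ are forms of degree $1,2,3$.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
{\rm Type} & $G_1$ & $G_2$ & {\rm Conditions}\\
\midrule
$X_3$ & $vw+c(t,u)$ & $vt_n+q(t,u)-w$ & $c(0,u)=u^3$, $q(0,u)=0$,\\
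 & & & $q,c$ {\rm coprime modulo} $t_n$\\
$X_S$ & $vt_n(v+\ell(t,u))+c(t,u)$ & & $c(0,u)=u^3$\\
$X_{S2}$ & $vw+c(t)$ & $vt_n+q(t,u)-w$ & $q(0,u)=u^2$, $t_n\nmid c$\\
$X_{SSS}$ & $uvw+c(t)$ & $u+v+\ell(t)-w$ & $c\neq0$\\
\bottomrule
\end{tabular}
\end{center}
\end{proposition}

Here $G_2$ defines $w$ as a form in $t,u,v$, and substituting this form in $G_1$
gives $f$. In type $X_S$ we omit $w$, $G_2$ and everything later attached to them.

\begin{proof}
Suppose that $L\cap Y$ consists of three points, and let $p_1,p_2$ be star points
among them. As $L$ is transversal to $Y$, we can take $u=\tau_{p_1}$ and
$v=\tau_{p_2}$. Then $f|_{u=0}$ does not involve $v$ and $f|_{v=0}$ does not
involve $u$. So $f=uvw+c(t)$ with $w$ linear, and $c\neq0$ since $f$ is
irreducible. Both $u$ and $v$ occur in $w$, because the three points are distinct.
Rescaling gives type $X_{SSS}$.

Otherwise $L$ is tangent to $Y$ at a point $p$. Take $p=\{t=u=0\}$ and
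$t_n=\tau_p$, so that
\[
 f=v^2t_n+v\,q(t,u)+c(t,u).
\]
Modulo $t_n$ the cubic $vq+c$ is irreducible. Hence $t_n\nmid c$, and either
$q=t_n\ell$, which means that $p$ is a star point, or $q$ and $c$ are coprime
modulo $t_n$. If $p$ has multiplicity three in $L\cap Y$, we may assume
$f|_L=u^3$, and we get type $X_S$ or $X_3$. If it has multiplicity two, then
$q(0,u)\neq0$. So $p$ is not a star point, and the other point $p'$ of $L\cap Y$
is one. As $L$ is transversal to $Y$ at $p'$, we can choose $v=\tau_{p'}$ from the
start. Then $c=f|_{v=0}$ does not involve $u$, and rescaling $u$ gives type
$X_{S2}$.
\end{proof}

\subsection{Mordell-Weil groups}
A lower bound for the rank will be enough.

\begin{lemma}\label{vertical}
Let $g\in B$ define a prime divisor of $Y$ which does not dominate $\pp^{n-1}$.
Then $g$ lies in the multiplicative group generated by the nonzero forms of
$\cc[t]$ and by the $\tau_p$, where $p$ runs over the star points in $L\cap Y$.
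\end{lemma}
\begin{proof}
The prime $g$ divides in $B$ some irreducible form $\rho\in\cc[t]$. Let $\kappa$
be the fraction field of $\cc[t]/(\rho)$. Since $f(0,u,v)\neq0$, a linear change
of $u,v$ makes $f$ monic in $u$, so $B$ is a free $\cc[t]$-module. Hence
$\kappa[u,v]/(f)$ is a localization of $B/(\rho)$ at non-zero-divisors. It follows
that the prime factors of $\rho$ in $B$ correspond, with multiplicities, to the
irreducible factors of $f$ in $\kappa[u,v]$.

The leading form of a linear factor divides $f(0,u,v)$. So such a factor can be
written as $\lambda(u,v)+\theta$, where $\theta\in\kappa$ and $\lambda$ is a
complex linear form vanishing at some $p\in L\cap Y$. The corresponding prime
divisor of $Y$ is the closure of $\{\rho(t)=\lambda(u,v)+\theta(t)=0\}$, which is
a cone with vertex $p$. It therefore lies in $T_pY\cap Y$, and so equals it. Thus
$p$ is a star point, and the corresponding factor of $\rho$ is $\tau_p$.

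A cubic has at most one nonlinear irreducible factor, counted with multiplicity.
Hence, up to a scalar, $g$ is either one of the $\tau_p$ or the quotient of $\rho$
by a product of them.
\end{proof}

\begin{proposition}\label{rank}
If $L\cap Y$ has $r$ distinct points, $s$ of which are star points, then the
Mordell-Weil group has rank at least $r-s-1$. In particular, if this group is
finite, then $r-s\leq1$.
\end{proposition}
\begin{proof}
Let $\Lambda\cong\zz^{r-1}$ be the group of degree zero divisors of $X_\eta$
supported in $L\cap Y$. Suppose that an element of $\Lambda$ is the divisor of
$\varphi\in K(X_\eta)=\cc(Y)$. Then no component of the divisor of $\varphi$ on $Y$
dominates $\pp^{n-1}$. By Lemma~\ref{vertical}, $\varphi$ is an element of $K^*$
times a Laurent monomial in the $s$ functions $\tau_p/t_1$. So the kernel of
$\Lambda\to\Pic^0(X_\eta)$ has rank at most $s$.
\end{proof}

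\section{Cox rings}

Let $X$ be of one of the four types of Proposition~\ref{forms}. A basis of
$\Pic(X)$ consists of the pull-back $H$ of a hyperplane section and the prime
exceptional divisors $D_1,D_2,D_3$. We list first those over the multiple point of
$L\cap Y$, in the order of their creation. In type $X_{SSS}$ they lie over the
points of $L$ where $u$, $v$, $w$ vanish, respectively.

Consider the polynomial ring
\[
 P=\cc[T_1,\dots,T_n,U,V,W,S_1,S_2,S_3].
\]
Put $T'=(T_1,\dots,T_{n-1})$, $\Delta=S_1S_2S_3$ and
$S^a=S_1^{a_1}S_2^{a_2}S_3^{a_3}$ for $a\in\zz^3$. To each generator $z$ of $B$ we
attach a weight $a(z)\in\zz^3$.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}
\toprule
Type & $t_1,\dots,t_{n-1}$ & $t_n$ & $u$ & $v$ & $w$\\
\midrule
$X_3$ & $(1,2,3)$ & $(2,3,3)$ & $(1,1,1)$ & $(0,0,0)$ & $(3,3,3)$\\
$X_S$ & $(1,2,3)$ & $(3,3,3)$ & $(1,1,1)$ & $(0,0,0)$ & \\
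$X_{S2}$ & $(1,2,1)$ & $(2,2,1)$ & $(1,1,0)$ & $(0,0,3)$ & $(3,6,0)$\\
$X_{SSS}$ & $(1,1,1)$ & $(1,1,1)$ & $(3,0,0)$ & $(0,3,0)$ & $(0,0,3)$\\
\bottomrule
\end{tabular}
\end{center}
Writing $Z$ for the capital letter corresponding to $z$, we define a homomorphism
$\beta:\cc[t,u,v,w]\to P$ and a $\Pic(X)$-grading of $P$ by
\[
 \beta(z)=Z\,S^{a(z)},\qquad
 \deg Z=(\deg z)H-\sum_i a_i(z)D_i,\qquad
 \deg S_i=D_i.
\]
The proof of the next theorem occupies the rest of the section.

\begin{theorem}\label{cox}
There is a graded isomorphism $\R(X)\cong P/(F_1,F_2)$, with the following
relations.
\begin{enumerate}
\item Type $X_3$: with $\xi=(S_2S_3^2T',\,S_1S_2^2S_3^2T_n,\,U)$,
\begin{align*}
 F_1&=\beta(G_1)/\Delta^3=VW+c(\xi),\\
 F_2&=\beta(G_2)/(S_1^2S_2^3S_3^3)=VT_n+q(\xi)/(S_2S_3)-S_1W.
\end{align*}
Here $F_2$ is a polynomial because $q(0,u)=0$.
\item Type $X_S$: with $\xi=(S_2S_3^2T',\,\Delta^2T_n,\,U)$, and without $W$ and
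$F_2$,
\[
 F_1=\beta(G_1)/\Delta^3=VT_n(V+\Delta\,\ell(\xi))+c(\xi).
\]
\item Type $X_{S2}$:
\begin{align*}
 F_1&=\beta(G_1)/(S_1^3S_2^6S_3^3)=VW+c(T',S_1T_n),\\
 F_2&=\beta(G_2)/(S_1^2S_2^2)=S_3^4VT_n+q(S_2S_3T',\Delta T_n,U)-S_1S_2^4W.
\end{align*}
\item Type $X_{SSS}$:
\begin{align*}
 F_1&=\beta(G_1)/\Delta^3=UVW+c(T),\\
 F_2&=\beta(G_2)=S_1^3U+S_2^3V+\Delta\,\ell(T)-S_3^3W.
\end{align*}
\end{enumerate}
\end{theorem}

\subsection{Algebraic preliminaries}
For a form $g\in B$, let $\nu(g)$ be the vector of the orders of its pull-back
along $D_1,D_2,D_3$. We compare vectors componentwise. Let $I_a\subset B$ be the
ideal spanned by the forms with $\nu(g)\geq a$. Its part of degree $d$ is
$H^0(X,dH-\sum a_iD_i)$, so
\[
 \R(X)=\bigoplus_{a\in\zz^3}I_a\,S^{-a}\ \subset\
 B[S^{\pm1}]:=B[S_1^{\pm1},S_2^{\pm1},S_3^{\pm1}].
\]
Define $b\in\zz^3$ by $b_i=j$ if $D_i$ is the $j$-th divisor over its point of $Y$.
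For $p\in L\cap Y$, let $e_p\in\{0,1\}^3$ be the vector marking the divisors over
$p$. Formula~\eqref{order} gives
\begin{equation}\label{easy}
 \bb\subset I_b,\qquad \mm_p\subset I_{e_p}.
\end{equation}

\begin{lemma}\label{local}
Let $R\subset\R(X)$ be a graded $B$-subalgebra containing $S_1,S_2,S_3$,
$\bb\,S^{-b}$ and $\mm_pS^{-e_p}$ for all $p\in L\cap Y$. Then $R_h=\R(X)_h$ for
every nonzero linear form $h\in B$.
\end{lemma}
\begin{proof}
Consider the homogeneous ideal $J_a=\{g\in B: gS^{-a}\in R\}\subset I_a$. It is
enough to show that $J_a$ and $I_a$ define the same ideal sheaf on $Y$. By
hypothesis, for $k,k_p\geq0$ we have
\[
 \bb^k\prod_p\mm_p^{k_p}\subset J_a
 \qquad\text{whenever}\qquad
 kb+\sum_pk_pe_p\geq a.
\]
Fix $N\geq\max(0,a_1,a_2,a_3)$. Since $\bb^N\subset J_a$, both sheaves are trivial
outside $L$. At $p\in L\cap Y$, expand a germ of $I_a$ up to order $N$ in the
parameters of Remark~\ref{blowup}. By~\eqref{order}, the germ is an
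$\Osh_{Y,p}$-linear combination of monomials $x^\alpha y^\gamma$ with
$b_i|\alpha|+\gamma\geq a_i$ for every $D_i$ over $p$. Such a monomial lies in the
stalk of $\bb^{|\alpha|}\mm_p^\gamma\prod_{p'\neq p}\mm_{p'}^N$, and this ideal is
contained in $J_a$.
\end{proof}

We also need the unmixedness theorem in the following form. In a polynomial ring
whose variables have positive degrees, $k$ nonconstant homogeneous polynomials
whose common zero set has codimension $k$ form a regular sequence. This
is~\cite[Theorem~17.4]{Ma}, applied to the local ring at the origin.

\subsection{Proof of Theorem~\ref{cox}}
We first check that the proposed generators lie in the Cox ring.

\begin{lemma}\label{weights}
Each generator $z$ of $B$ satisfies $\nu(z)\geq a(z)$.
\end{lemma}
\begin{proof}
The entries which do not come directly from~\eqref{easy} follow from
$G_1=G_2=0$.

In types $X_3$ and $X_S$ we have $b=(1,2,3)$ and $\nu(u)\geq(1,1,1)$, so
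$\nu(c)\geq(3,3,3)$. In type $X_S$ the form $v(v+\ell)$ does not vanish at the point
$L\cap Y$, so $\nu(t_n)=\nu(c)$. In type $X_3$ we get $\nu(w)=\nu(c)$ in the same
way. Moreover $q(0,u)=0$ gives $\nu(q)\geq(2,3,4)$, so
$\nu(t_n)=\nu(w-q)\geq(2,3,3)$.

In type $X_{S2}$ we have $b=(1,2,1)$ and $\nu(u)\geq(1,1,0)$. Thus
$\nu(vw)=\nu(c)\geq(3,6,3)$. This gives the bounds for $v$ and $w$, as $v$ is nonzero
at the double point and $w$ is nonzero at the simple point. Then
$\nu(vt_n)=\nu(w-q)\geq(2,2,0)$, which together with $\nu(t_n)\geq b$ gives the
bound for $t_n$.

In type $X_{SSS}$ we have $b=(1,1,1)$ and $\nu(uvw)=\nu(c)\geq(3,3,3)$, and exactly
one of $u,v,w$ vanishes at each point of $L\cap Y$.
\end{proof}

From now on $h$ is a linear form in $u,v$ which vanishes at no point of $L\cap Y$.

\begin{lemma}\label{dimension}
The subset $\Gamma=\{F_1=F_2=\Delta=\beta(h)=0\}$ of $\operatorname{Spec}P$ has
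dimension at most $n+2$.
\end{lemma}
\begin{proof}
The $\beta(G_j)$ vanish on $\Gamma$, and so do the $\beta(t_k)$, being multiples of
$\Delta$. Hence $(\beta(t),\beta(u),\beta(v))$ maps $\Gamma$ into the affine cone over
$L\cap Y\cap\{h=0\}$, which is the origin. Therefore
\[
 \beta(u)=\beta(v)=\beta(w)=0\quad\text{on }\Gamma.
\]

{\em Type $X_{SSS}$.} The equations $S_1U=S_2V=S_3W=0$ leave three dimensions for
$(U,V,W,S)$. For each such point, $F_1=0$ is a nontrivial equation in $T\in\cc^n$.
The total is $3+(n-1)$.

{\em Type $X_{S2}$.} The equations $S_3V=S_1S_2W=0$ leave four dimensions for
$(T_n,V,W,S)$. For each such point, $F_1$ is a polynomial in $T'\in\cc^{n-1}$ with
cubic part $c(T',0)\neq0$. Finally, $F_2$ is monic in $U$. The total is $4+(n-2)$.

{\em Type $X_S$.} Here $V=0$, so $F_1=c(\xi)$, which is monic in $U$. The equation
$\Delta=0$ leaves $n+2$ dimensions for $(T,S)$.

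{\em Type $X_3$.} Again $V=0$, and $F_1=c(\xi)$ leaves finitely many values of $U$
for each $(T,S)$. We split $\Gamma$ into three parts.
\begin{itemize}
\item If $S_1\neq0$, then $F_2$ determines $W$, and $\Delta=0$ leaves $n+2$
dimensions for $(T,S)$.
\item If $S_1=S_2S_3=0$, then $(T,W,S)$ varies in dimension $n+2$.
\item If $S_1=0$ and $S_2S_3\neq0$, the equations are $c(\xi)=q(\xi)=0$ with
$\xi=(S_2S_3^2T',0,U)$. As $q$ and $c$ are coprime modulo $t_n$, they leave $n-2$
dimensions for $(T',U)$, for each value of the four variables $T_n,W,S_2,S_3$.
\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cox}]
Put $R=P/(F_1,F_2)$. The homomorphism $\Pic(X)\to\zz$ given by $H\mapsto10$ and
$D_i\mapsto1$ gives a positive degree to every variable of $P$. There are $n+6$
variables, or $n+5$ in type $X_S$, where $F_2$ is absent. By Lemma~\ref{dimension}
and unmixedness, $F_1,F_2,\Delta,\beta(h)$ is a regular sequence in $P$. So
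$\Delta,\beta(h)$ is a regular sequence in $R$. In particular $R\subset R_\Delta$.

The map $\beta$ extends to an isomorphism $\cc[t,u,v,w][S^{\pm1}]\to P_\Delta$,
which sends $G_j$ to a unit times $F_j$. This identifies $R_\Delta$ with
$B[S^{\pm1}]$ and $\beta(h)$ with $h$, and it identifies $R$ with the subalgebra
generated by the $S_i$ and the elements $zS^{-a(z)}$. Lemma~\ref{weights} now gives
inclusions of graded rings
\[
 R\subset\R(X)\subset R_\Delta.
\]

We have $a(t_k)\geq b$ for all $k$. For each $p\in L\cap Y$, the ideal $\mm_p$ is
generated by $\bb$ and one linear form $z\in\{u,v,w\}$, and the table shows that
$a(z)\geq e_p$. Since also $b\geq e_p$, Lemma~\ref{local} applies and gives
$\R(X)\subset R_h$.

Let $g\in\R(X)$, and choose $k$ such that $\Delta^kg$ and $h^kg$ lie in $R$. Then
$h^k(\Delta^kg)\in\Delta^kR$. Since $\Delta,h$ is a regular sequence, $h$ is a
non-zero-divisor modulo $\Delta^k$. Hence $\Delta^kg\in\Delta^kR$, that is, $g\in R$.
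\end{proof}

\begin{proof}[Proof of the theorem of the Introduction]
Proposition~\ref{finite} gives $(1)\Rightarrow(2)$ and Proposition~\ref{rank} gives
$(2)\Rightarrow(3)$. Proposition~\ref{forms} and Theorem~\ref{cox} give
$(3)\Rightarrow(1)$, together with the presentation.
\end{proof}

\begin{remark}
Up to rescaling the variables, these are the presentations
of~\cite[Theorem~4.1]{HLTU}. The variables $T_n,\dots,T_{n+3}$ and the total
exceptional divisors $E_i$ of that paper correspond to our notation as follows.
\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Type & $(T_n,T_{n+1},T_{n+2},T_{n+3})$ of~\cite{HLTU} & $(D_1,D_2,D_3)$\\
\midrule
$X_3$, $X_S$ & $(U,T_n,V,W)$ & $(E_1-E_2,\,E_2-E_3,\,E_3)$\\
$X_{S2}$ & $(T_n,V,U,W)$ & $(E_1-E_2,\,E_2,\,E_3)$\\
$X_{SSS}$ & $(T_n,U,V,W)$ & $(E_1,\,E_2,\,E_3)$\\
\bottomrule
\end{tabular}
\end{center}
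The factor $S_1S_2^2S_3^3$ printed there in the maps $\beta_3$ and $\beta_4$ should
read $S_1S_2^2S_3$ and $S_1S_2S_3$ respectively, as the grading matrices given there
require. The additional hypothesis made there for types $X_3$ and $X_S$ is
$c(0,u)\neq0$ in our notation. It always holds, because $L\not\subset Y$.
\end{remark}

\end{document}
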